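\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\FI}{\mathrm{FI}}\newcommand{\hFI}{\widehat{\mathrm{FI}}}
\newcommand{\rS}{\mathrm S}\newcommand{\hS}{\widehat{\mathrm S}}
\newcommand{\Br}{\mathrm{Br}}\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\inv}{inv}

\title[Sharp and secondary stability for Milnor fibers]{Sharp and secondary representation stability for pure braid group Milnor fibers}
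\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Tosteson proved that the $i$th integral homology groups of the pure braid group Milnor fibers form a finitely generated $\hFI$-module, with bounds quadratic in $i$. We show that this module has generation degree exactly $3i$ and presentation degree exactly $3i+1$. We also show that its generators of degree at least $2i+2$ satisfy secondary representation stability over $\Z$, and that the bound $2i+2$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Milnor fiber of the braid arrangement is the variety
\[F_n=\Big\{(x_1,\dots,x_n)\in\C^n \ \Big|\ \prod_{j<k}(x_j-x_k)=1\Big\}.\]
It is a classifying space for the subgroup of the pure braid group $\PBr_n$ consisting of braids of total winding number zero. For $n\ge2$ this subgroup is normal in the braid group $\Br_n$, with quotient
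\[\hS_n=\{(s,d)\in\rS_n\times\Z\mid \sgn(s)=(-1)^d\}.\]
Thus $\hS_n$ acts on the homology of $F_n$, and the central element $t=(e,2)$ acts as the monodromy. Homology has integer coefficients unless we say otherwise.

Settepanella \cite{Set} proved that the monodromy on rational homology is trivial in a linear range. In response to a question of Denham, Miller and Tosteson \cite{MT} assembled the groups $H_i(F_n)$ into a module $H_i(F)$ over a category $\hFI$ and proved that it is finitely generated. They bound its generation degree by $3i^2+8i$ and its presentation degree by $6i^2+14i$, and they raise the question of linear bounds \cite[\S3.3]{MT}. We know of no later improvement. Our first result gives the exact values.

\begin{atheorem}\label{thmA}
For every $i\ge1$, the $\hFI$-module $H_i(F)$ has generation degree exactly $3i$ and presentation degree exactly $3i+1$.
\end{atheorem}

By contrast, the $\FI$-module $H_i(\PBr)$ is generated in degrees $\le 2i$. The difference is accounted for by a \emph{secondary stabilization map} $H_{i-1}(F_{n-3})\to H_i(F_n)$, described in \S\ref{maps}. Let
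\[G_i(n)=\coker\big(\Ind_{\hS_{n-1}}^{\hS_n}H_i(F_{n-1})\to H_i(F_n)\big)\]
be the group of minimal generators of $H_i(F)$ in degree $n$.

\begin{atheorem}\label{thmB}
Let $i\ge1$ and $n\ge 2i+2$.
\begin{enumerate}
\item As an $\hS_n$-module, $H_i(F_n)$ is generated by the images of the primary and secondary stabilization maps.
\item The group $G_i(n)$ is nonzero if and only if $3\mid n$ and $n\le 3i$. When $3\mid n$, it is isomorphic to $(t-1)H_i(F_n)$.
\end{enumerate}
The range is optimal: \textup{(1)} fails for $(i,n)=(2,5)$, and it fails for $n=2i$ whenever $i$ is even.
\end{atheorem}

The generators in this range are themselves representation stable. Let $\omega$ be a primitive cube root of unity, and let $\chi\colon\hS_n\to\Z[\omega]^\times$ be the character $\chi(s,d)=(-\omega^2)^d$.

\begin{atheorem}\label{thmC}
For every $c\ge0$ there is a finitely generated $\FI$-module $M^c$ over $\Z[\omega]$, of stable degree exactly $2c$ and generated in degrees $\le4c$, with $\hS_{3k}$-equivariant isomorphisms
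\[G_{k+c}(3k)\cong M^c_{3k}\otimes_{\Z[\omega]}\chi\qquad\text{for all }k\ge 2c+2.\]
Up to units, they identify secondary stabilization with the maps $M^c_{3k}\to M^c_{3k+3}$.
\end{atheorem}

The module $M^0$ is constant with value $\Z[\omega]$. We do not identify $M^c$ for $c\ge1$, and we do not determine the generators of degree at most $2i+1$.

Theorems \ref{thmB} and \ref{thmC} are secondary representation stability in the sense of Miller--Wilson \cite{MW}, who found this pattern for configuration spaces of surfaces with rational coefficients. The periodic classes behind it have counterparts in the homology of the commutator subgroup of $\Br_n$, computed rationally by Frenkel \cite{Fr} and De Concini--Procesi--Salvetti \cite{DPS}. Ma \cite{Ma} recently proved vanishing lines for twisted homology of braid groups over $\C$. For one coefficient system twisted by $\omega$, he also observed numerically that the dimensions stabilize along lines of slope $1/3$.

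The arc complexes of \cite{MT} play no role here. We filter the Salvetti complex by the position of one marked point, and we remove the monodromy invariants by the d\'ecalage construction of Deligne and Berthelot--Ogus (see \cite[\S6]{BMS}). The center of $\PBr_n$ makes many terms of the resulting spectral sequence vanish; the center is used in the same way, over $\C$, in \cite{Ma}. This gives an integral form of Settepanella's theorem, which is our starting point. Secondary stability is then proved by comparing each module with its saturation, using the bounds of Church--Ellenberg \cite{CE} and Church--Miller--Nagpal--Reinhold \cite{CMNR}.

\subsection{Description of the stabilization maps}\label{maps}
Placing braids side by side gives homomorphisms $\pi_1F_a\times\pi_1F_b\to\pi_1F_{a+b}$, and hence a product on homology. Primary stabilization, which defines the $\hFI$-module structure, is multiplication by the generator of $H_0(F_1)$. Write $\sigma_j$ for the Artin generators and for their images in $\hS_n$. Secondary stabilization is multiplication by
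\[w=[\sigma_2^2\sigma_1^{-2}]\in H_1(F_3).\]
The space $F_3$ is the product of $\C$ with a thrice-punctured elliptic curve. The class $w$ generates $H_1(F_3)$ as a $\Z[t]$-module, modulo the monodromy invariants.

\section{Algebraic preliminaries}

\subsection{$\hFI$-modules}
We follow \cite[\S2.1]{MT}. The objects of $\hFI$ are the natural numbers and $\hFI(m,n)=\hS_n/\hS_{n-m}$, where $\hS_0$ and $\hS_1$ are trivial. A module has \emph{generation degree} $\le d$ if it is a quotient of a module induced from degrees $\le d$. It has \emph{presentation degree} $\le r$ if it is the cokernel of a map between modules induced from degrees $\le r$. Writing $\xi\mapsto\xi'$ for stabilization, there is a complex
\begin{equation}\label{cs}
\Ind_{\hS_{n-2}}^{\hS_n}M_{n-2}\longrightarrow\Ind_{\hS_{n-1}}^{\hS_n}M_{n-1}\longrightarrow M_n\longrightarrow0,
\end{equation}
whose maps are $1\otimes\xi\mapsto(1-\sigma_{n-1})\otimes\xi'$ and $1\otimes\xi\mapsto\xi'$.

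\begin{proposition}[{\cite[Proposition 2.8]{MT}}]\label{crit}
An $\hFI$-module $M$ has generation degree $\le d$ if and only if \eqref{cs} is exact at $M_n$ for all $n>d$. If so, and $r\ge d$, then $M$ has presentation degree $\le r$ if and only if \eqref{cs} is exact in the middle for all $n>r$.
\end{proposition}

\subsection{$\FI$-homology and saturation}\label{sat}
For an $\FI$-module $M$, let $t_p(M)$ be the top degree of the $\FI$-homology $H^{\FI}_p(M)$. Induced and semi-induced modules have no higher $\FI$-homology. The groups $H_*^{\FI}(M)_n$ are computed by a Koszul complex whose $p$th term is a sum of $\binom np$ copies of $M_{n-p}$ \cite[Proposition 5.10]{CE}. So if $M$ vanishes above degree $d$, then $t_p(M)\le d+p$. For $n\ge4$, the homology groups of \eqref{cs} are $H_0^{\FI}(M)_n$ and $H_1^{\FI}(M)_n$ \cite[Proposition 2.4]{CMNR}.

Finitely generated $\FI$-modules over a Noetherian ring are Noetherian \cite{CEFN}. The stable degree $\delta(M)$ of such a module is the generation degree of its sufficiently high shifts. The stable degree of an extension is the larger of those of its two ends, and $\delta(\coker(M\to\Sigma M))=\delta(M)-1$ unless $M$ is torsion \cite[Proposition 2.9]{CMNR}.

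Let $M_\infty$ be the colimit of $M(S)$ over finite subsets $S\subset\N$. The \emph{saturation} of $M$ is the $\FI$-module $\bar M$ for which $\bar M(S)\subset M_\infty$ consists of the elements fixed by all finitary permutations of $\N\setminus S$. Saturation is left exact.

\begin{lemma}\label{satlem}
Let $M$ be a finitely generated $\FI$-module over a Noetherian ring, with $\delta(M)\le\delta$.
\begin{enumerate}
\item The module $\bar M$ is finitely generated and agrees with $M$ in large degrees. It satisfies $t_p(\bar M)\le2\delta+p$.
\item If $M\to M''$ is onto, then $\bar M\to\bar M''$ is onto in degrees $\ge2\delta-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 2.10]{CMNR}, there is a complex $M\to I^1\to I^2\to\cdots$, exact in large degrees, with $I^j$ semi-induced and generated in degrees $\le\delta-j+1$. It computes the local cohomology $H^*_\fm(M)$, and $H^2_\fm(M)$ vanishes above degree $2\delta-2$. Induced modules are equal to their saturations, and hence so are semi-induced modules. Therefore $\bar M=\ker(I^1\to I^2)$, and $H^0_\fm(M)$ and $H^1_\fm(M)$ are the kernel and cokernel of $M\to\bar M$.

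The cokernel $N$ of $I^1\to I^2$ has $t_0(N)\le\delta-1$ and $t_1(N)\le\delta$. The regularity bound $t_p\le t_0+t_1+p-1$ for $p\ge1$ \cite[Theorem A]{CE} gives $t_{p+2}(N)\le2\delta+p$, and (1) follows. In (2), let $M'$ be the kernel. The cokernel of $\bar M\to\bar M''$ is $H^1_\fm(\bar M/\bar M')$, which embeds in $H^2_\fm(\bar M')$.
\end{proof}

\subsection{D\'ecalage}
Let $f$ be a nonzerodivisor in a ring and $X$ a complex of free modules. Put $\eta X=\{\xi\in X\mid d\xi\in fX\}$, with differential $d/f$.

\begin{lemma}\label{eta}
The homology of $\eta X$ is the quotient of $H_*(X)$ by the elements killed by $f$. If $0\to X'\to X\to X''\to0$ is an exact sequence of complexes of free modules and $H_*(X/f)\to H_*(X''/f)$ is onto, then $0\to\eta X'\to\eta X\to\eta X''\to0$ is exact.
\end{lemma}

\begin{proof}
The complexes $X$ and $\eta X$ have the same cycles, and $\xi$ bounds in $\eta X$ exactly when $f\xi$ bounds in $X$. For the second claim, note that $\eta X'=X'\cap\eta X$. An element of $\eta X''$ is a cycle modulo $f$. By hypothesis it lifts to $\eta X$ up to a boundary and a multiple of $f$, and these lift as well.
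\end{proof}

\section{Representation stability}

In this section we construct our spectral sequence, compute the first groups on which the monodromy acts nontrivially, and prove Theorem \ref{thmA}.

\subsection{A chain complex for the Milnor fiber}
Put $R=\Z[q^{\pm1}]$, $t=q^2$ and $\Lambda=\Z[t^{\pm1}]$. Let $(N)_t=1+t+\dots+t^{N-1}$ and $\Phi=(3)_t$. A \emph{species} is a functor $M$ from finite sets and bijections to $R$-modules. We call the elements of a set \emph{letters}, we call $|S|$ the \emph{degree} of $M(S)$, and we write $M(n)=M(\{1,\dots,n\})$. For a marked letter $x$, put
\[\Sigma M(S)=M(S\sqcup\{x\}),\qquad (M*N)(S)=\bigoplus_{T\subset S}M(S\setminus T)\otimes N(T).\]

Let $C(S)$ be the free $R$-module on the \emph{cells} $[u_1|\cdots|u_r]$, where the \emph{blocks} $u_j$ are nonempty words that together use each letter of $S$ once. This cell has dimension $|S|-r$. Concatenating lists of blocks makes $C$ an algebra. Its differential is the graded derivation with
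\[d[u]=\sum(-1)^{|u'|}(-q)^{\inv(u',u'')}[u'|u''].\]
The sum is over the splittings of $u$ into complementary nonempty subwords, and $\inv(u',u'')$ counts the pairs in which a letter of $u''$ precedes a letter of $u'$ in $u$.

The complex $C(n)$ is Salvetti's free resolution of $\Z$ over $\Z\Br_n$ \cite{Sal}, tensored with $R[\rS_n]$, on which $\sigma_j$ acts through $q\,(j,j+1)$. The product is induced by $\Br_a\times\Br_b\to\Br_{a+b}$. See \cite{ETW} for the relation to Fox--Neuwirth cells and quantum shuffle algebras.

Write $H$ for the homology algebra of $C$. Call $q^d[u_1|\cdots|u_r]\in C(n)$ \emph{even} if the permutation $u_1\cdots u_r$ has sign $(-1)^d$. For $n\ge2$, Shapiro's lemma identifies the even part of $H_i(n)$ with $H_i(F_n)$, with $\sigma_j$ acting as $q\,(j,j+1)$. Moreover $H_i(n)=H_i(F_n)\otimes_\Lambda R$, so exactness and spanning statements pass between $H$ and its even part. For $n\le1$ we have $H(n)=H_0(n)=R$. We abbreviate the cell $[y]$ to $y$, so that primary stabilization is $\xi\mapsto\xi y$.

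Conjugating by the braid that exchanges two groups of strands shows that $H$ is \emph{commutative up to units}: $\xi\xi'$ and $\xi'\xi$ differ by a unit depending only on degrees and dimensions.

Take $f=t-1$ and let $D=\eta C$, a differential graded algebra. By Lemma \ref{eta} its homology is
\[Q=H/H^t\cong(t-1)H,\]
where $H^t$ denotes the invariants of $t$.

\subsection{A spectral sequence from a marked point}
Let $\cF_jC\subset\Sigma C$ be spanned by the cells in which at most $j$ letters other than $x$ lie in the block of $x$ or to its right. This is a subcomplex and a left $C$-submodule. Define linear combinations of words by $\ell()=x$ and
\[\ell(a_1,\dots,a_j)=a_1\ell'-(-q)^j\ell'a_1,\qquad \ell'=\ell(a_2,\dots,a_j).\]
We regard them as chains with a single block. For $|T|=j$, let $L_j(T)$ be the free module on the $\ell(a_1,\dots,a_j)$, taken over all orderings of $T$. The species $L_j$ is zero in other degrees.

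\begin{lemma}\label{ell}
We have $d\ell(a_1,\dots,a_j)\in(t-1)\cF_{j-1}C$, and modulo $\cF_{j-2}C$,
\begin{equation}\label{d1}
\frac{d\ell(a_1,\dots,a_j)}{t-1}\equiv\sum_{r=1}^j(-q)^{r-1}(j-r+1)_t\;[a_r]\cdot\ell(a_1,\dots,\widehat{a_r},\dots,a_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta u=\sum(-q)^{\inv(u',u'')}u'\otimes u''$, now allowing empty subwords. This is multiplicative for the product $(u_1\otimes u_2)(u_3\otimes u_4)=(-q)^{|u_2||u_3|}u_1u_3\otimes u_2u_4$. Apply $\Delta$ to the recursion for $\ell=\ell(a_1,\dots,a_j)$ and induct on $j$.

The term $\ell'\otimes1$ of $\Delta\ell'$ contributes $\ell\otimes1$. The term $1\otimes\ell'$ contributes $1\otimes\ell+(1-t^j)a_1\otimes\ell'$. All other terms of $\Delta\ell'$ are divisible by $t-1$, with nonempty first factor and with $x$ in the second factor, and their contributions keep these properties. Among them, only the terms $a_r\otimes\ell(a_2,\dots,\widehat{a_r},\dots)$ contribute anything with first factor of length one, namely $-q\,a_r\otimes\ell(a_1,\dots,\widehat{a_r},\dots)$.
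\end{proof}

\begin{proposition}\label{ss}
The left $D$-submodules $\cF_j=\eta\cF_jC$ filter $\Sigma D$, and
\[H_i(\cF_j/\cF_{j-1})\cong Q_{i-j}*L_j\]
as left $Q$-modules. The class $\xi\otimes\ell$ is represented by $\xi\cdot\ell$, so the differential $d^1$ is given by \eqref{d1}.
\end{proposition}

\begin{proof}
We have $\cF_jC/\cF_{j-1}C=C*K_j$. Here, for $|T|=j$, the complex $K_j(T)$ is spanned by the cells on $T\sqcup\{x\}$ with $x$ in the first block. Filter $K_j(T)$ by the length of the word $u$ preceding $x$. The associated graded complex has one summand for each $u$, spanned by the cells $[uxv|\cdots]$. Unless $u$ uses all of $T$, the component $[uxv|\cdots]\mapsto\pm[ux|v|\cdots]$ of the differential is a bijection from the cells with $v$ nonempty to those with $v$ empty, so the summand is acyclic.

Thus $K_j(T)$ maps quasi-isomorphically to the span of the cells $[ux]$. By Lemma \ref{ell}, $\ell(a_1,\dots,a_j)$ is a cycle in $K_j(T)$, and it maps to $[a_1\cdots a_jx]$. Hence the inclusion of $L_j(T)$ in dimension $j$ is a homotopy equivalence.

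It follows that every homology class of $\cF_jC/\cF_{j-1}C$ modulo $t-1$ is a sum of products $\xi\cdot\ell$, with $\xi$ a cycle modulo $t-1$. By Lemma \ref{ell} these are cycles modulo $t-1$ in $\cF_jC$. Now apply Lemma \ref{eta}.
\end{proof}

\begin{proposition}\label{van}
The module $Q(n)$ is killed by $\big(\binom n2\big)_t$. If $n\ge3i+2$, then $Q_i(n)=0$. If $n\ge2i+2$, then $Q_i(n)$ is killed by a power of $\Phi$.
\end{proposition}

\begin{proof}
The full twist is central in $\PBr_n$ and has winding number $\binom n2$. So $t^{\binom n2}$ acts trivially on $H(n)$, which gives the first claim.

Let $\fm\subset R$ be a maximal ideal, and let $h\ge2$ be least with $(h)_t\in\fm$. Then $(N)_t\in\fm$ if and only if $h\mid N$. Suppose $Q_i(n)_\fm\ne0$ with $n\ge1$. Then $h\mid\binom n2$, and Proposition \ref{ss} shows that $Q_{i-j}(n-1-j)_\fm\neq0$ for some $j$. By induction on $n$, the difference $n-i$ is at most the number of $m\in\{1,\dots,n\}$ with $h\mid\binom m2$. Equivalently,
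\[i\ge\#\big\{1\le m\le n\ \big|\ h\nmid\tbinom m2\big\}.\]
If $h=3$, this says $i\ge\lfloor(n+1)/3\rfloor$, so $n\le3i+1$. Otherwise $h$ is divisible by $2$, by $9$, or by a prime $p\ge5$. Then $h\mid\binom m2$ forces $m\equiv0,1$ modulo $4$, $9$ or $p$, so $i\ge(n-1)/2$. As $h=3$ exactly when $\Phi\in\fm$, both remaining claims follow.
\end{proof}

\subsection{The first nontrivial monodromy}
Put $y_{ab}=[ab]+q[ba]$, so that $dy_{ab}=(t-1)[a|b]$ and $\ell(b)=y_{bx}$. The chain
\[w(a,b,x)=[a]\,y_{bx}-y_{ab}\,[x]\]
is a cycle, and $w(1,2,3)$ represents the class $w$ of \S\ref{maps}. Since $Q(2)=0$, Proposition \ref{ss} shows that $Q_1(\{a,b,x\})$ is the cokernel of $d^1\colon L_2\to Q_0*L_1$, with $w(a,b,x)$ corresponding to $a\otimes\ell(b)$. By \eqref{d1}, $q\,w(b,a,x)=(1+t)\,w(a,b,x)$. Applying this twice gives $\Phi w=0$. So $Q_1(3)$ is a cyclic module over $\cO=R/\Phi$, on which every transposition acts by
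\[\ep=-q^3,\qquad \ep^2=1\text{ in }\cO.\]

Let $R'$ be the localization of $R$ at $1+\Phi R$, and put $Q'=Q\otimes R'$ and $D'=D\otimes R'$. Modules killed by a power of $\Phi$ are unchanged by this localization. By Proposition \ref{van}, $Q'(n)=0$ for $n\equiv2\pmod 3$. The rest of $Q'$ splits into species $A_c$ and $B_c$, supported in degrees $0$ and $1$ modulo $3$:
\[A_c(3k)=Q'_{k+c}(3k),\qquad B_c(3k+1)=Q'_{k+c}(3k+1).\]
They vanish for $c<0$.

Localize the filtration of Proposition \ref{ss}. In degree $m\equiv0$ or $2\pmod3$, let $i=c+\lfloor(m+1)/3\rfloor$ and put
\[E^c_j=H_i(\cF_j/\cF_{j-1}),\qquad X^c_j=H_i(\cF_j/\cF_1),\qquad X^c=H_i(\Sigma D'/\cF_1).\]
We treat the two residue classes separately. If $m-j\equiv2$, then $E^c_j=0$. Otherwise
\begin{equation}\label{terms}
E^c_j=A_{c'}*L_j\ \text{ or }\ B_{c'}*L_j,\qquad c'=c-\lfloor2j/3\rfloor.
\end{equation}
In particular $E_1^c=0$ for $m\equiv0$ and $E_0^c=0$ for $m\equiv 2$. The long exact sequence of $\cF_1\subset\Sigma D'$ becomes
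\begin{align}
X^{c+1}\to A_c\xrightarrow{\ \alpha\ }\Sigma B_c\to X^c\to A_{c-1}&\qquad(m\equiv0),\label{I}\\
X^{c+1}\to B_c*L_1\xrightarrow{\ \tau\ }\Sigma A_c\to X^c\to B_{c-1}*L_1&\qquad(m\equiv2).\label{II}
\end{align}
By left linearity, for $\xi\in A_c$ we have
\begin{equation}\label{rel}
\alpha(\xi)=\xi x,\qquad \tau(\xi y\otimes\ell(z))=\xi\,w(y,z,x)=\ep\,\tau(\xi z\otimes\ell(y)).
\end{equation}

\begin{lemma}\label{single}
Suppose $\alpha$ is onto in degree $n-3$ and $\tau$ is onto in degree $n-1$. Then, for any fixed letters $y,z,x$, every element of $A_c(n)$ has the form $\xi\,w(y,z,x)$, and all transpositions act on $A_c(n)$ by $\ep$. The same holds for any pair of species with maps $\alpha$ and $\tau$ satisfying \eqref{rel}.
\end{lemma}

\begin{proof}
The module $A_c(n)$ is the sum over $z'$ of the images of the summands $B_c\otimes\ell(z')$. If $z'\ne z$, this summand consists of elements $\xi z\otimes\ell(z')$. By \eqref{rel}, its image lies in that of $B_c\otimes\ell(z)$. The latter summand consists of elements $\xi y\otimes\ell(z)$. Finally, $(y\,z)$ acts by the scalar $\ep$, and hence so do its conjugates.
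\end{proof}

\begin{proposition}\label{bottom}
For $k\ge1$, the modules $Q_k(3k)$ and $Q_k(3k+1)$ are free of rank one over $\cO$, with generators $w^k$ and $w^kx$. Transpositions act on them by $\ep$.
\end{proposition}

\begin{proof}
These modules are killed by a power of $\Phi$, so they equal $A_0(3k)$ and $B_0(3k+1)$. By \eqref{terms} we have $X^0=0$, so $\alpha$ and $\tau$ are onto for $c=0$. By Lemma \ref{single} and induction, the modules are generated by $w^k$ and $w^kx$, and transpositions act by $\ep$. Their even parts are quotients of $\Lambda/\Phi=\Z[\omega]$, so it remains to show that they are not torsion groups.

For $n=3k$ or $3k+1$, define $\theta\colon C(n)\to\C$ as follows. It sends $q$ to $-\omega$, it is $1$ on the cells with block lengths $1,2,1,2,\dots$, and it is $0$ on the other cells. A cell whose boundary involves one of these has a single block of length three. Exactly one of the splittings $1+2$ and $2+1$ of that block contributes, with total coefficient $\pm(1+\omega+\omega^2)=0$. So $\theta$ is a cocycle. It kills $H^t$ because $t$ maps to $\omega^2\ne1$, and $\theta(w^k)=\theta(w^kx)=(1-\omega)^k\ne0$.
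\end{proof}

\subsection{The generation and presentation degrees}\label{proofA}
In this subsection and in \S\ref{proofBC}, the symbols $H$ and $Q$ denote even parts. On the groups of Proposition \ref{bottom}, $\sigma_j$ acts by $q\ep=-t^2$. Thus, with $t=\omega$, the group $\hS_n$ acts on them by $\chi$.

Let $U_i=H_i/(t-1)H_i$ and $I_i=H_i^t$, which are $\FI$-modules. The Wang sequence gives exact sequences of $\FI$-modules
\begin{equation}\label{wang}
0\to U_i\to H_i(\PBr)\xrightarrow{\ \beta\ }I_{i-1}\to0.
\end{equation}
The module $H_i(\PBr)$ is induced, with generators in degrees $\le2i$. Its minimal generators in degree $2i$ form a nonzero group, spanned by the translates of the $i$-fold product of the generator of $H_1(\PBr_2)$ \cite{Coh,CEF}.

\begin{lemma}\label{U}
For all $i,p\ge0$ we have $t_p(U_i)\le3i+p$.
\end{lemma}

\begin{proof}
The module $U_0$ is constant. Let $i\ge1$. By Proposition \ref{van}, the kernel and cokernel of $I_{i-1}\to U_{i-1}$ vanish above degree $3i-2$. By induction,
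\[t_{p+1}(I_{i-1})\le\max\{3(i-1)+p+1,\ (3i-2)+(p+2)\}=3i+p.\]
The claim now follows from \eqref{wang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
There is an exact sequence of $\hFI$-modules $0\to Q_i\to H_i(F)\to U_i\to0$, and \eqref{cs} is an exact functor of $M$. For the upper bounds, it suffices by Proposition \ref{crit} to check for $M=U_i$ and $M=Q_i$ that \eqref{cs} is exact at $M_n$ for $n>3i$, and in the middle for $n>3i+1$.

For $U_i$ this is Lemma \ref{U}. For $Q_i$ it follows from Propositions \ref{van} and \ref{bottom}, except for the middle when $n=3i+2$. There the homology is generated by the class $v$ of $1\otimes w^ix$, which satisfies $\sigma_{n-1}v=v$ and $\sigma_{n-2}v=-t^2v$. The braid relation between these two generators gives $(1+t^2)v=0$. Since $\Phi v=0$ as well, $v=0$.

For the lower bounds, tensor with $\C$ and take the $\omega$-eigenspace of $t$, which is an exact operation here. The eigenspace of $H_i(F_n;\C)$ has dimension $0$, $1$, $1$ for $n=3i-1$, $3i$, $3i+1$. So \eqref{cs} is not exact at $M_n$ for $n=3i$. For $n=3i+1$ it becomes $0\to\C^{3i+1}\to\C\to0$, which is not exact in the middle.
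\end{proof}

\section{Secondary stability}

In this section we prove that $A_c$ and $B_c$ are stable under multiplication by $w$, and we deduce Theorems \ref{thmB} and \ref{thmC}.

\subsection{Modules over the powers of $w$}
From now on, a \emph{module} is a species of $R'$-modules with a left action of the algebra $A_0$, supported in one residue class of degrees modulo $3$. We only consider degrees in that class. For a three-element set $V$, let $w_V$ be a generator of $A_0(V)$. An element is \emph{decomposable} if it is a sum of products $w_V\xi$.

Decomposable elements are killed by $\Phi$, so on them we may twist the action of odd permutations by $\ep$. By Proposition \ref{bottom}, the powers of $w$ then become invariant. Multiplication by these powers makes the decomposable part of a module $M$ into a functor on injections between sets in its residue class. We can therefore define $M_\infty$, and an $\FI$-module $\bar M$ over $\cO$, exactly as in \S\ref{sat}. Untwisting and restricting to the residue class, we also regard $\bar M$ as a module.

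Let $TM$ and $T'M$ be the kernel and cokernel of the natural map $M\to\bar M$. Every element of either is killed by a power of $w$. We write $\delta(M)\le\delta$ if $\bar M$ is finitely generated of stable degree $\le\delta$. This condition depends only on $M_\infty$, and it passes to submodules, quotients and extensions. A finitely generated module satisfies it for some $\delta$. We use the following facts.

\begin{enumerate}
\item[(S1)] Saturation is left exact and commutes with $\Sigma$ and with $-*L_j$. We have $\delta(\Sigma M)=\delta(M)$ and $\delta(M*L_j)\le\delta(M)+j$.
\item[(S2)] If $M_1\to M_2\to M_3$ is exact and $\delta(M_1)\le\delta$, then $\bar M_1\to\bar M_2\to\bar M_3$ is exact in degrees $\ge2\delta-1$.
\item[(S3)] If $\delta(M)\le\delta$ and $m-3\ge2\delta$, then $\bar M(m)$ is decomposable. If also $T'M(m-3)=TM(m)=0$, then $M(m)$ is decomposable.
\item[(S4)] An exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
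\[0\to TM'\to TM\to TM''\to T'M'\to T'M\to T'M''.\]
\end{enumerate}

For (S1), note that $(M*L_j)_\infty$ is a direct sum over $j$-element subsets of $\N$. An element fixed by the permutations of $\N\setminus S$ can only involve subsets of $S$. Facts (S2) and (S3) come from Lemma \ref{satlem}, and (S4) is the snake lemma.

Say that $M$ has \emph{type} $(\delta,N)$ if $\delta(M)\le\delta$, $T'M$ vanishes in degrees $\ge N$, and $TM$ vanishes in degrees $\ge N+3$. In that case $M*L_j$ has type $(\delta+j,N+j)$.

\begin{lemma}\label{closure}
Fix $m$ and $\delta$ with $m-3\ge2\delta$. Consider the modules $M$ such that $\delta(M)\le\delta$, $T'M(m-3)=0$, and the module $TM$ is decomposable in degree $m$. This class is closed under extensions and quotients.
\end{lemma}

\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact. If $M'$ and $M''$ lie in the class, then (S4) shows that $T'M(m-3)=0$ and that $TM\to TM''$ is onto in degree $m-3$. So $M$ lies in the class.

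Suppose instead that $M$ lies in the class. Then $T'M''(m-3)=0$ by (S2). Lift an element of $TM''(m)$ to $\mu\in M(m)$. Its image in $\bar M$ lies in $\bar M'$, so by (S3) it equals $\sum w_V\bar\mu_V$ with $\bar\mu_V\in\bar M'(m-3)$. Lift each $\bar\mu_V$ to $\mu_V\in M(m-3)$. The $\mu_V$ map into $TM''$, and $\mu-\sum w_V\mu_V$ lies in $TM(m)$, which is decomposable in $TM$.
\end{proof}

Let $M(n)_\ep$ be the largest quotient of $M(n)$ that is killed by $\Phi$ and on which transpositions act by $\ep$. These are the coinvariants for the twisted action.

\subsection{The induction}

\begin{theorem}\label{main}
For every $c\ge0$, the modules $A_c$ and $B_c$ have type $(2c,6c+3)$. Moreover, $A_c(n)$ is decomposable for $n\ge6c+6$, and $B_c(n)$ is spanned by products $\xi y$ with $\xi\in A_c$ for $n\ge6c+4$.
\end{theorem}

The case $c=0$ is Proposition \ref{bottom}. For the rest of this subsection, fix $c\ge1$, assume the theorem for all smaller values, and write $A=A_c$ and $B=B_c$. The inductive step consists of six lemmas.

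\begin{lemma}\label{error}
The cokernels of $\alpha$ and $\tau$ have type $(2c,6c)$. The kernels of $\alpha$ and $\tau$ have finite filtrations. Their bottom pieces are the images of $B*L_2$ and $A*L_2$, respectively, under the connecting maps. Their other pieces are quotients of modules $Z_j$ of type $(2c+2,6c+2)$.
\end{lemma}

\begin{proof}
Put $r=\lfloor2j/3\rfloor$. For $j\ge2$ we have $2r\ge j$ and $6r-j\ge4$. For $j\ge3$ we have $r\ge2$ and $6r-j\ge8$. By \eqref{terms} and induction, $E^c_j$ has type $(2c,6c-1)$ for $j\ge2$, and $E^{c+1}_j$ has type $(2c+2,6c+1)$ for $j\ge3$.

We claim that $X^c_j$ has type $(2c,6c-1)$ for all $j\ge2$. We may assume the same claim for $c-1$, noting that $X^0_j=0$. We have $X^c_2=E^c_2$. For $j\ge3$, induct on $j$ and compare the exact sequence
\[E^{c+1}_j\to X^c_{j-1}\to X^c_j\to E^c_j\to X^{c-1}_{j-1}\]
with its saturation. By (S2), the saturated sequence is exact at $\bar X^c_j$ in degrees $\ge4c-1$, and at $\bar X^c_{j-1}$ in degrees $\ge4c+3$. Since $c\ge1$, the two halves of the five lemma give $T'X^c_j=0$ in degrees $\ge6c-1$ and $TX^c_j=0$ in degrees $\ge6c+2$. This proves the claim. By \eqref{terms}, $X^c=X^c_j$ for large $j$.

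The cokernel of $\alpha$ is $\ker(X^c\to A_{c-1})$, and $TA_{c-1}$ vanishes in degrees $\ge6c$. The cokernel of $\tau$ is $\ker(X^c\to B_{c-1}*L_1)$, and $T(B_{c-1}*L_1)$ vanishes in all its degrees $\ge 6c$. By left exactness of saturation, both cokernels have type $(2c,6c)$.

The kernels of $\alpha$ and $\tau$ are images of $X^{c+1}$, so they are filtered by the images of the $X^{c+1}_j$. The bottom piece is the image of $E^{c+1}_2$. The other pieces are quotients of $Z_j=\ker(E^{c+1}_j\to X^c_{j-1})$ for $j\ge3$, and these have type $(2c+2,6c+2)$.
\end{proof}

\begin{lemma}\label{gen}
For $n\ge6c+4$, the module $B(n)$ is spanned by products $\xi y$ with $\xi\in A$. For $n\ge6c+6$, the module $A(n)$ is decomposable. In particular $A$ and $B$ are finitely generated.
\end{lemma}

\begin{proof}
We first show that decomposable elements of $B$ are sums of products $\xi y$. Let $\xi\in D'$ be a cycle of dimension $p$ representing an element of $B$, and write $\partial$ for the differential of $D'$. Since $Q'$ vanishes in degrees congruent to $2$, we have $\xi[a]=\partial\mu$ for some $\mu$. Then $\nu=\mu[b]-(-1)^p\xi y_{ab}$ is a cycle representing an element of $A$, and
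\[\partial(\mu\,y_{bx})=\xi\,w(a,b,x)-(-1)^p\nu[x].\]
The claim follows by commutativity.

By Lemma \ref{error} and (S3), the cokernels of $\alpha$ and $\tau$ are decomposable in degrees $\ge6c+3$. For $\alpha$, this and the previous paragraph give the statement about $B$. For $\tau$, it shows that $A(n)$ is spanned by decomposable elements and the image of $\tau$ when $n\ge6c+6$. That image is decomposable by \eqref{rel} and the statement about $B(n-2)$.
\end{proof}

If $\xi x=0$, then $\xi w=0$ by \eqref{rel}. Thus $\ker\alpha$ is killed by $w$.

\begin{lemma}\label{deg}
We have $\delta(A)\le2c$ and $\delta(B)\le2c$.
\end{lemma}

\begin{proof}
We first show $\delta(\coker\alpha)\le2c-1$. We have $2\lfloor2j/3\rfloor\ge j+1$ for $j\ge2$ unless $j$ is $2$ or $4$, and $E^c_4=0$ in degrees divisible by $3$. So it suffices to bound
\[N=\coker(d^1\colon A_{c-1}*L_3\to B_{c-1}*L_2).\]
Let $\xi\in A_{c-1}(S)$, and consider the element $w_V\xi y\otimes\ell(a,z)$ of $N$. Apply \eqref{d1} to $\ell(a,y,z)$ and use $\Phi w_V=0$. This shows that $(y\,z)$ acts on the element by $\ep$. By Proposition \ref{bottom} and commutativity, so does every transposition of $V\cup\{y\}$, and this remains true if $w_V$ is replaced by a higher power of $w$.

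Hence the image of $\xi y\otimes\ell(a,z)$ in $N_\infty$ is fixed by all permutations of the letters outside $S\cup\{a\}$. In particular it does not depend on $y$ or $z$. Sending $\xi\otimes\ell(a)$ to it defines an equivariant map $(A_{c-1}*L_1)_\infty\to N_\infty$. This map is onto, because $B_{c-1}$ is spanned by products $\xi y$ in large degrees. Therefore $\delta(N)\le2c-1$.

In the same way, for $\xi\in A(S)$, the image of $\xi x$ in $B_\infty$ is fixed by all permutations of the letters outside $S$. So $\bar\alpha\colon\bar A\to\Sigma\bar B$ factors through the natural map $\bar B\to\Sigma\bar B$. The cokernel of the latter therefore has stable degree $\le2c-1$, which gives $\delta(B)\le2c$. Finally $\bar\alpha$ is injective, since $\ker\alpha$ is killed by $w$. Thus $\delta(A)\le2c$.
\end{proof}

\begin{lemma}\label{onto}
The modules $T'A$ and $T'B$ vanish in degrees $\ge6c+3$.
\end{lemma}

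\begin{proof}
By Lemma \ref{error} and (S2), $T'\alpha$ is onto in degrees $\ge6c$ and $T'\tau$ is onto in degrees $\ge6c+2$. Let $n\ge6c+3$. Lemma \ref{single}, applied to $T'A$ and $T'B$, gives
\[T'A(n)=T'A(n)_\ep=\coker\big(A(n)_\ep\to\bar A(n)_\ep\big).\]
Multiplication by $w$ maps $A(n)_\ep$ onto $A(n+3)_\ep$, by Lemma \ref{gen}. The $\FI$-module $\bar A$ is presented in degrees $\le4c+1\le n$, by Lemma \ref{satlem}. The coinvariants of an $\FI$-module presented in degrees $\le r$ are constant from degree $r$ on, so $\bar A(n)_\ep\to\bar A(n+3)_\ep$ is an isomorphism.

Hence $w\colon T'A(n)\to T'A(n+3)$ is an isomorphism for all $n\ge6c+3$. Every element is killed by a power of $w$, so $T'A(n)=0$. Since $T'\alpha$ is onto, $T'B(n+1)=0$.
\end{proof}

\begin{lemma}\label{alphainj}
The map $\alpha$ is injective in degrees $m\ge6c+6$.
\end{lemma}

\begin{proof}
Use the filtration of $\ker\alpha$ from Lemma \ref{error}. Each $Z_j(m)$ is decomposable by (S3), and $\ker\alpha$ is killed by $w$. So only the bottom piece can be nonzero in degree $m$. By Lemma \ref{gen}, $(B*L_2)(m)$ is spanned by elements $\xi y\otimes\ell$ with $\xi\in A$. By left linearity, the connecting map sends such an element to $\pm\xi\mu$, where $\mu$ is the image of $y\otimes\ell\in B_0*L_2$. This $\mu$ lies in the kernel of $\alpha\colon A_0(3)\to B_0(4)$, which is zero by Proposition \ref{bottom}.
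\end{proof}

\begin{lemma}\label{inj}
The modules $TA$ and $TB$ vanish in degrees $\ge6c+6$.
\end{lemma}

\begin{proof}
In degrees $\ge6c+3$ the map $T\alpha$ is onto, because $T(\coker\alpha)=0$ there and $\ker\alpha$ is killed by $w$. Let $P=\ker\tau$. By Lemmas \ref{deg} and \ref{onto}, the module $A*L_2$ has stable degree $\le2c+2$, and $T'(A*L_2)$ vanishes in degrees $\ge6c+5$. The same is true of the $Z_j$. By Lemma \ref{error}, (S2) and (S4), $T'P$ vanishes in degrees $\ge6c+5$. In these degrees $T(\coker\tau)=0$ as well, so $T\tau$ is onto by (S4).

Let $n\ge6c+6$. By Lemma \ref{single}, the module $TA$ is decomposable in degree $n$, and transpositions act on $TA(n)$ by $\ep$. As $T\alpha$ is onto, it follows that $TB(n+1)=TB(n+1)_\ep$. Now apply Lemma \ref{closure} with $m=n+2$ and $\delta=2c+2$. Its conditions hold for $A*L_2$ by what we have just shown, and for $Z_j$ because $TZ_j(m)=0$. So $TP$ is decomposable in degree $n+2$.

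Suppose that $\xi\in TA(n)$ satisfies $\xi\,w(y,z,x)=0$. Then $\xi y\otimes\ell(z)$ lies in $TP(n+2)$, so
\[\xi y\otimes\ell(z)=\sum_V w_Vb_V,\qquad b_V\in TP(n-1)\subset(TB*L_1)(n-1).\]
We pass to $\ep$-coinvariants, writing $\langle-\rangle$ for classes, and use $(TB*L_1)(m)_\ep=TB(m-1)_\ep$. Since $T\alpha$ is onto in degree $n-3$, we have $\langle b_V\rangle=\langle\xi_Vy'\otimes\ell(z')\rangle$ for some $\xi_V\in TA(n-3)$. From $\tau(b_V)=0$ and \eqref{rel} we get $\langle w\xi_V\rangle=0$ in $TA(n)_\ep$. Hence $\langle w_Vb_V\rangle=0$ for each $V$, and so $\langle\xi y\rangle=0$ in $TB(n+1)_\ep=TB(n+1)$. By Lemma \ref{alphainj}, $\xi=0$.

Thus multiplication by $w$ is injective on $TA(n)$ for all $n\ge6c+6$, which forces $TA(n)=0$. Since $T\alpha$ is onto, $TB(n+1)=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The minimal generators}\label{proofBC}
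We return to even parts. Call a class \emph{stabilized} if it is a sum of translates of primary stabilizations. By commutativity, the stabilized classes form an ideal.

By Propositions \ref{van} and \ref{bottom}, $(t-1)H_1\cong Q_1$ is $\Z[\omega]$ in degrees $3$ and $4$, and zero otherwise. It has no nonzero invariants, so there is an exact sequence
\begin{equation}\label{H1}
0\to I_1\to U_1\to J\to0,
\end{equation}
where $J=Q_1/(t-1)Q_1$ is $\Z/3$ in degrees $3$ and $4$, and zero otherwise. Let $a_{jk}$ be the standard generators of $\PBr_n$ and of its first homology.

\begin{lemma}\label{invts}
There is a class $z\in H_2(F_4)$ whose image in $H_2(\PBr_4)$ is the torus $a_{12}\times a_{34}$ plus a stabilized class. For $n\ge2i+2$, every element of $H_i(F_n)^t$ is stabilized.
\end{lemma}

\begin{proof}
By \eqref{H1}, $I_1$ embeds in $H_1(\PBr)$, and $\beta$ then becomes the cap product with the winding number. So, up to a common sign, $\beta(a_{12}\times a_{34})=a_{34}-a_{12}$. Likewise the torus spanned by $a_{jk}$ and the full twist on the strands $j,k,l$ maps to $e_{jk,l}=a_{jl}+a_{kl}-2a_{jk}$. These last tori are stabilized in $H_2(\PBr_4)$, and
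\begin{align*}
4(a_{34}-a_{12})&=e_{12,3}+e_{12,4}-e_{34,1}-e_{34,2},\\
3(a_{34}-a_{12})&=e_{12,3}-e_{23,1}+e_{23,4}-e_{34,2}.
\end{align*}
Subtracting, we can change $a_{12}\times a_{34}$ by a stabilized class so that it lies in $\ker\beta$. By \eqref{wang}, it then lifts to a class $z$.

The map $\beta\colon H_{i+1}(\PBr_n)\to H_i(F_n)^t$ is onto and commutes, up to sign, with multiplication by classes in $H$. For $n>2i+2$ its source is stabilized, and we are done. For $n=2i+2$ we must also treat the product of $i+1$ copies of $a_{12}$. Modulo stabilized classes, this is a power of $z$ or a power of $z$ times $a_{12}$. In the first case $\beta$ vanishes. In the second, $\beta$ gives a multiple of the generator of $H_0(F_2)$, which is stabilized.
\end{proof}

\begin{lemma}\label{rank}
For $k\ge2$, the rank of $Q_{k+c}(3k)$ is at least the coefficient of $s^c$ in $\prod_{j=2}^{k-1}(1+js)$.
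\end{lemma}

\begin{proof}
Replacing each strand by three gives a homomorphism $\pi_1F_k\times(\pi_1F_3)^k\to\pi_1F_{3k}$. Let $\pi\colon\PBr_{3k}\to\PBr_k$ keep one strand of each triple. The cocycle $\theta$ from the proof of Proposition \ref{bottom} defines a class in $H^k(F_{3k};\C)$, which is an eigenvector of $t$ with eigenvalue different from $1$. For $\nu\in H^c(\PBr_k;\C)$, the class $\theta\cup\pi^*\nu$ has the same eigenvalue, so it defines a functional on $Q_{k+c}(3k)$. For $\xi\in H_c(F_k)$, its value on the image of $\xi\times w\times\dots\times w$ is $\pm(1-\omega)^k\nu(\xi)$.

The rank is therefore at least that of $H^c(\PBr_k;\C)\to H^c(F_k;\C)$. The image of this map contains the cohomology of the projectivized braid arrangement complement, of which $F_k$ is a finite cover. The stated product is the Poincar\'e polynomial of that complement.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
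Let $n\ge2i+2$. By Lemma \ref{invts}, $G_i(n)$ is the quotient of $Q_i(n)$ by the stabilized classes. By Proposition \ref{van}, this quotient is unchanged by localizing at $1+\Phi\Lambda$. Put $k=\lfloor n/3\rfloor$ and $c=i-k$.

If $n\equiv2\pmod3$ or $c<0$, then $Q_i(n)=0$. If $n=3k+1$ and $c\ge0$, the inequality $n\ge2i+2$ says $n\ge6c+4$, so $G_i(n)=0$ by Theorem \ref{main}. If $n=3k$ and $c\ge0$, it says $n\ge6c+6$, that is, $k\ge2c+2$. Since $Q'(n-1)=0$, we get $G_i(n)=Q_i(n)\cong(t-1)H_i(F_n)$. This is the even part of $A_c(n)$. It is decomposable by Theorem \ref{main}, and it is nonzero by Lemma \ref{rank} because $c\le k-2$. This proves (1) and (2) of Theorem \ref{thmB}.

Let $M^c$ be the even part of the $\FI$-module $\bar A_c$. On even parts, twisting by $\ep$ is twisting by $\chi^{-1}$. Theorem \ref{main} gives $A_c(3k)=\bar A_c(3k)$ for $k\ge2c+2$, and these are the isomorphisms of Theorem \ref{thmC}. It also gives $\delta(M^c)\le2c$, so $M^c$ is generated in degrees $\le4c$ by Lemma \ref{satlem}. The lower bound in Lemma \ref{rank} is a polynomial in $k$ of degree $2c$, so $\delta(M^c)=2c$.

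It remains to prove optimality. For even $i$, the class $z^{i/2}\in H_i(F_{2i})$ has nonzero image in $H_0^{\FI}(H_i(\PBr))_{2i}$. Both stabilization maps have zero image there, because all of $H_1(\PBr_3)$ is stabilized. So (1) fails for $n=2i$.

Finally let $(i,n)=(2,5)$. Since $H_1(F_2)=0$, it suffices to show $G_2(5)\ne0$. This group surjects onto $H^{\FI}_0(U_2)_5$, which contains $H^{\FI}_1(I_1)_5$ by \eqref{wang}. From \eqref{H1} we get an exact sequence
\[H^{\FI}_2(U_1)_5\to H^{\FI}_2(J)_5\to H^{\FI}_1(I_1)_5.\]
The module $I_0$ is the kernel of the map from the constant module $\Z$ to its truncation $\Z_{\le1}$. By \eqref{wang} and the Koszul complex,
\[H^{\FI}_2(U_1)_5\cong H^{\FI}_3(I_0)_5\cong H^{\FI}_4(\Z_{\le1})_5\cong\Z^5/\Z\cong\Z^4.\]
On the other hand, $H^{\FI}_2(J)_5$ is the kernel of a map $(\Z/3)^{10}\to(\Z/3)^5$, so it needs at least five generators. Hence $H^{\FI}_1(I_1)_5\ne0$.
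\end{proof}

\end{document}
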